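\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sss}{{\rm S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[A short proof of Weierstrass-realizability]{A short proof of Weierstrass-realizability for cyclic covers of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotterill, Pflueger and Zhang determined which {\it Weierstrass semigroups} occur above a Weierstrass point of a hyperelliptic curve of genus $\ga$, on cyclic triple covers with reduced branch divisor. In this note we give a short proof of their theorem. Their inequality turns out to follow from closure under addition, and every semigroup in question is realized by one explicit formula on the single curve $y^2=x^{2\ga+1}+1$. We also replace the case-by-case proof of their companion theorem on {\it multiplication profiles} of torsion points by one construction, which realizes every potential profile of order at most $4\ga+2$.
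\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The {\it Weierstrass semigroup} $\sss(C,p)$ of a marked curve consists of the pole orders at $p$ of the functions regular on $C\setminus\{p\}$. Hurwitz asked which numerical semigroups are {\it realizable} in this way. Cyclic covers are a natural source of examples, because their functions split into eigenspaces; see \cite{MP} for covers of the line and \cite{KO} for double covers. Cotterill, Pflueger and Zhang \cite{CPZ} studied degree-$N$ cyclic covers $(C,p)\to(B,q)$, where $q$ is a Weierstrass point of a hyperelliptic curve of genus $\ga$ and the branch divisor is reduced and contains $q$. We call these covers {\it simple}.

\medskip
The relevant semigroups $\sss$ contain $2N$, so they are determined by their {\it standard bases} $(2N,e_1,\dots,e_{2N-1})$, where $e_i$ is the least element congruent to $i$ modulo $2N$. They are {\it $(N,\ga)$-hyperelliptic} in the sense of \cite{CT}, which here means that $e_N=(2\ga+1)N$. Given such a semigroup of genus $g$, define $r$ by
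\begin{equation}\label{eq:RH}
2g-2=N(2\ga-2)+(N-1)(r+1).
\end{equation}
We call $\sss$ {\it balanced} if $d=(r+1)/N$ is an integer and
\begin{equation}\label{eq:balanced}
e_{N-j}+e_{2N-j}=2jr+(2\ga+1)N\qquad(1\le j\le N-1).
\end{equation}
A balanced semigroup is determined by $N$, $g$, $\ga$ and its {\it $\ep$-vector}, which is defined by $\min\{e_{N-j},e_{2N-j}\}=jr+N\ep_j$. This is how semigroups are indexed in \cite[\S3.2--3.3]{CPZ}. The main theorem of that paper, \cite[Thm.~1.1]{CPZ}, and its converse are contained in the following statement.

\begin{thm}\label{thm:main1}(Theorem~\ref{thm:triple}.)
A $(3,\ga)$-hyperelliptic semigroup of genus $g\ge5\ga$ with standard basis $(6,e_1,\dots,e_5)$ is realizable via a simple triple cover of a genus-$\ga$ hyperelliptic curve if and only if it is balanced. In that case the target may be taken to be $y^2=x^{2\ga+1}+1$, and
\begin{equation}\label{eq:dichotomy}
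\text{either}\quad e_4<e_1\quad\text{or}\quad e_4>e_1\ge4g-6\ga+7-2\min\{e_2,e_5\}.
\end{equation}
\end{thm}

In \cite[Thm.~1.1]{CPZ} the displayed hypothesis is \eqref{eq:dichotomy}. Balance is tacit there, the theorem being a translation of a statement about $\ep$-vectors. It cannot be omitted, even if arbitrary covers are allowed; see Remark~\ref{rem:needed}. We also recover and extend the second realizability theorem of \cite{CPZ}, where balance is tacit in the same way.

\begin{thm}\label{thm:main2}(Theorem~\ref{thm:torsion}.)
Let $\sss$ be a balanced $(N,\ga)$-hyperelliptic semigroup of genus $g\ge(2N-1)\ga$, whose $\ep$-vector consists of the terms $\ep_1,\dots,\ep_{N-1}$ of a potential multiplication profile (Definition~\ref{defn:potential}). If the profile has order at most $4\ga+2$, or is listed in \cite[Thm.~1.2]{CPZ}, then $\sss$ is realizable via a simple degree-$N$ cover of a genus-$\ga$ hyperelliptic curve.
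\end{thm}

For $\ga\ge4$ this includes the six profiles of order at most $2\ga+9$ left open in \cite[\S5]{CPZ}. We do not revisit the combinatorial estimate for effective weights in \cite[Thm.~1.3]{CPZ}.

\medskip
The only earlier proof of the triple cover theorem that we know is the original one. It passes from equivariant pushforwards to cohomological conditions on $B$, and then divides according to the parity of $\ep_2$. The odd case requires an obstruction argument, a theorem of Zarhin on division by two \cite{Z}, and two inductions involving general points. Two observations make these steps unnecessary. First, the inequality in \eqref{eq:dichotomy} says that $e_4\le2\min\{e_2,e_5\}$, which holds in any semigroup. Second, if $P-q$ has order $2\ga+1$, then each multiple $2m(P-q)$ with $0\le m\le\ga$ has evident representatives of both even and odd degree. Using $e_4$ as a parameter in place of $\ep_2$, we can therefore treat both parities at once.

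\medskip
From \cite{CPZ} we keep the reduction to multiples of a class in the Jacobian, and the device of padding a divisor with Weierstrass points. Lemma~\ref{lem:W} is a form of Mumford's theory of reduced divisors \cite{Mu}. Points of order $2\ga+1$ are well known; see \cite{BZ}, and \cite[\S4]{CPZ} for their profile. The proof of Theorem~\ref{thm:main2} adapts the classical Euler--Muir construction of square roots whose continued fraction has a prescribed symmetric period (see \cite{Fr,HK}). The link between continued fractions and torsion goes back to Abel; see \cite{AR}, and \cite{DS} for its use in constructing curves. Our construction replaces the separate families of \cite[\S5]{CPZ}, their separability lemmas, and the use made there of Flynn's models \cite{Fl}.

\subsection*{Roadmap}
Section~\ref{sec:background} attaches a set of integers to each class in $\Jac(B)$. {\bf Lemma~\ref{lem:W}} describes these sets, and {\bf Proposition~\ref{prop:cover}} assembles them into the semigroup of a simple cover. Section~\ref{sec:triple} proves the main result, {\bf Theorem~\ref{thm:triple}}. Section~\ref{sec:torsion}, which is not needed for triple covers, constructs torsion points with prescribed profiles in {\bf Proposition~\ref{prop:profile}} and deduces {\bf Theorem~\ref{thm:torsion}}.

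\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero, curves are smooth and projective, and $0\in\NN$. The curve $B$ has equation $y^2=f(x)$, with $f$ separable of degree $2\ga+1\ge3$. Its point at infinity is $q$, and its involution is $\iota$. A {\it fiber} is a divisor $P+\iota(P)$; it is linearly equivalent to $2q$. Our proofs of the two theorems use Riemann--Roch, Riemann--Hurwitz, Bertini's theorem and generic smoothness, and no result of \cite{CPZ}.

\section{Background}\label{sec:background}
\subsection{Divisor classes on a hyperelliptic curve}
\begin{nt}
For $\xi\in\Jac(B)$, let $W(\xi)$ be the set of $n\in\NN$ such that $\xi=[E-nq]$ for some effective divisor $E$ on $B\setminus\{q\}$, and let $\ep(\xi)=\min W(\xi)$. For $0\le a\le2\ga+1$, put
\[W_a=\{a,\,2\ga+1-a\}+2\NN.\]
\end{nt}

\begin{lem}\label{lem:W}
Let $\xi\in\Jac(B)$.
\begin{enumerate}
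\item We have $\ep(\xi)\le\ga$ and $W(\xi)=W_{\ep(\xi)}$.
\item If $W(\xi)$ contains both $a$ and $2\ga+1-a$, then $W(\xi)=W_a$.
\item If $\xi=[E-aq]$, where $a\le\ga$ and $E$ is an effective divisor on $B\setminus\{q\}$ containing no fiber, then $W(\xi)=W_a$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $n\in W(\xi)$ exactly when $h^0(\xi+nq)>h^0(\xi+(n-1)q)$. By Riemann--Roch, $W(\xi)$ therefore omits $\ga$ elements of $\NN$. Adding a fiber shows that $W(\xi)+2\subset W(\xi)$. So its least even element $n_0$ and least odd element $n_1$ satisfy $n_0/2+(n_1-1)/2=\ga$, that is, $n_0+n_1=2\ga+1$. This proves (1) and (2).

For (3), write $\xi=[F-bq]$ with $F$ effective and $b=\ep(\xi)\le a$. Then $E+\iota(F)-(a+b)q$ is the divisor of a function, which is a polynomial in $x$ because $a+b\le2\ga$. Thus $E+\iota(F)$ is a sum of $(a+b)/2$ fibers. Each contributes at most one point to $E$, so $a\le(a+b)/2$ and hence $a=b$.
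\end{proof}

\subsection{Simple cyclic covers}
A simple cover $\pi:(C,p)\to(B,q)$ of degree $N$ has function field $k(B)(t)$, where $t^N=\theta\in k(B)$ and $\dv\theta$ is congruent modulo $N$ to a sum $q+D$ of distinct points. It is totally ramified over these points and unramified elsewhere. So $r=\deg D$ is related to the genus $g$ of $C$ by \eqref{eq:RH}. Taking degrees gives $r\equiv-1\pmod N$, and we may write
\begin{equation}\label{eq:theta}
\dv\theta=D-rq+NZ,\qquad\deg Z=0.
\end{equation}
We call $\xi=[Z]\in\Jac(B)$ the {\it class} of the cover.

\begin{prop}\label{prop:cover}
A simple cover of class $\xi$ has Weierstrass semigroup
\[\sss(C,p)=\bigcup_{j=0}^{N-1}\big(jr+N\cdot W(j\xi)\big).\]
If $r\equiv-1\pmod N$ and $r\ge2\ga$, then every $\xi\in\Jac(B)$ is the class of a simple cover with $\deg D=r$.
\end{prop}
\begin{proof}
Let $\varphi\in k(B)^\times$ and $0\le j<N$. The divisor of $\varphi t^j$ is
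\[\pi^*(\dv\varphi+jZ)+j\widetilde D-jrp,\]
where $\widetilde D$ is the reduced preimage of $D$. The coefficients of a pullback along $\widetilde D$ are multiples of $N$, and $j<N$. So $\varphi t^j$ is regular away from $p$ exactly when $\dv\varphi+jZ=E-nq$ with $E$ effective on $B\setminus\{q\}$, and its pole order is then $jr+Nn$. The ring of functions regular away from $p$ is Galois-stable, so it is the direct sum of its intersections with the eigenspaces $k(B)t^j$. Poles from different summands cannot cancel, as their orders differ modulo $N$. The formula follows.

Given $\xi=[Z]$ and $r\ge2\ga$, the series $|rq-NZ|$ has no base points. By Bertini's theorem it has a reduced member $D$ avoiding $q$. Choose $\theta$ as in \eqref{eq:theta}. Its order at $q$ is $1$ modulo $N$, so its $N$-th root defines the required cover.
\end{proof}

\section{Weierstrass-realizability via triple covers}\label{sec:triple}
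When $N=3$ we have $r=g-3\ga+1$, and the equations \eqref{eq:balanced} read
\begin{equation}\label{eq:balanced3}
e_2+e_5=2r+3(2\ga+1),\qquad e_1+e_4=4r+3(2\ga+1)=4g-6\ga+7.
\end{equation}

\begin{thm}\label{thm:triple}
Let $\sss$ be a $(3,\ga)$-hyperelliptic semigroup of genus $g\ge5\ga$ with standard basis $(6,e_1,\dots,e_5)$. If $\sss$ is realized by a simple triple cover of a genus-$\ga$ hyperelliptic curve, then it is balanced. If $\sss$ is balanced, then it satisfies \eqref{eq:dichotomy} and is realized by a simple triple cover of $y^2=x^{2\ga+1}+1$.
\end{thm}
\begin{proof}
The first assertion is immediate from Proposition~\ref{prop:cover} and Lemma~\ref{lem:W}(1). Suppose that $\sss$ is balanced. Closure under addition gives
\begin{equation}\label{eq:closure}
e_1\le e_3+e_4\qquad\text{and}\qquad e_4\le2\min\{e_2,e_5\}.
\end{equation}
Substituting $e_4=4g-6\ga+7-e_1$ in the second inequality proves \eqref{eq:dichotomy}.

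Since $r\equiv2\pmod3$, there are integers $a$ and $m$ with $\min\{e_2,e_5\}=r+3a$ and $e_4=2r+6m$. By \eqref{eq:balanced3},
\[\max\{e_2,e_5\}=r+3(2\ga+1-a),\qquad e_1=2r+3(2\ga+1-2m).\]
Hence $a\le\ga$, the inequalities \eqref{eq:closure} say that $0\le m\le a$, and
\[\sss=3W_0\cup(r+3W_a)\cup(2r+3W_{2m}).\]
As $r>2\ga$, Proposition~\ref{prop:cover} reduces us to finding a class $\xi$ with $W(\xi)=W_a$ and $W(2\xi)=W_{2m}$.

On $B:y^2=x^{2\ga+1}+1$, let $P=(0,1)$, so that $\dv(y-1)=(2\ga+1)(P-q)$. Choose distinct points $q_1,\dots,q_{a-m}$ with $y=0$, and set
\[\xi=[\,mP+q_1+\dots+q_{a-m}-aq\,].\]
Lemma~\ref{lem:W}(3) gives $W(\xi)=W_a$. Since $2q_i\sim2q$, we have
\[2\xi=2m\,[P-q]=(2\ga+1-2m)\,[\iota(P)-q],\]
and Lemma~\ref{lem:W}(2) gives $W(2\xi)=W_{2m}$.
\end{proof}

The following remarks compare this statement with the one in \cite{CPZ}.

\begin{rem}
Fix $g\ge5\ga$ with $d$ an integer. The proof shows that the realizable $\ep$-vectors are exactly the pairs $(a,\min\{2m,2\ga+1-2m\})$ with $0\le m\le a\le\ga$. So a pair $(\ep_1,\ep_2)\in\{0,\dots,\ga\}^2$ with $\ep_2\le2\ep_1$ is realizable if and only if $\ep_2$ is even or $\ep_2\ge2\ga+1-2\ep_1$. This is the form of the theorem proved in \cite[\S3.4]{CPZ}. The excluded pairs do not define semigroups at all.
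\end{rem}

\begin{rem}
The argument of \cite{CPZ} works over any prescribed target $B$. So does ours, if we borrow from it the idea of halving a point. Choose $P'\ne q$, and use the divisibility of $\Jac(B)$ to write $[P'-q]=2[F-bq]$ with $F$ effective and $b\le\ga$ minimal. Then $F$ contains neither $q$ nor a fiber, and $2b\in W([P'-q])=W_1$ forces $b=\ga$. Split $F=G+G'$ into effective divisors with $\deg G=m$. Then
\[2[G-mq]=[P'+2\iota(G')-(2\ga+1-2m)q],\]
so $G$ can replace $mP$ in the proof, with the $q_i$ chosen outside $G$.
\end{rem}

\begin{rem}\label{rem:needed}
Condition \eqref{eq:dichotomy} without balance does not imply realizability. The semigroup $\langle6,9,13,16\rangle$ is $(3,1)$-hyperelliptic of genus $13$, with standard basis $(6,13,26,9,16,29)$. It satisfies \eqref{eq:dichotomy}, since $16>13\ge1$, but not \eqref{eq:balanced3}. Eisenbud and Schreyer \cite{ES} proved that it is not the Weierstrass semigroup of any marked curve.
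\end{rem}

\section{Explicit realizations of torsion profiles}\label{sec:torsion}
\subsection{The shape of a profile}
The {\it multiplication profile} of $\xi\in\Jac(B)$ is the sequence $(\ep(j\xi))_{j\ge0}$.

\begin{defn}\label{defn:potential}
A {\it potential multiplication profile of order $n$} is a sequence $(\ep_j)_{j\ge0}$ in $\{0,\dots,\ga\}$ such that
\begin{enumerate}
\item it has period $n$, vanishes exactly at the multiples of $n$, and satisfies $\ep_{n-j}=\ep_j$ for $0\le j\le n$;
\item consecutive terms either differ by $1$ or both equal $\ga$; and
\item if $n>2$, no term exceeds both of its neighbors.
\end{enumerate}
\end{defn}
The potential profiles of \cite[\S5]{CPZ} are subject to these conditions and to some others that we will not need.

\medskip
Fix a potential profile of order $n>2$, and cut $\ep_0,\dots,\ep_n$ between every two equal neighbors. Within a block, no rise is followed by a fall. So the first block is $(0,1,\dots,\ga)$, the last is $(\ga,\dots,1,0)$, and between them lie $s\ge0$ blocks
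\[(\ga,\ga-1,\dots,\delta_i,\dots,\ga-1,\ga),\qquad1\le i\le s,\]
of odd lengths $c_i=2\ga+1-2\delta_i$. The sequence $c_1,\dots,c_s$ is a palindrome with sum $c=n-2\ga-1$. Put $\delta_0=\delta_{s+1}=0$ and $c_0=c_{s+1}=2\ga+1$. For $0\le i\le s+1$, the $i$-th block attains its minimum $\delta_i$ at the index
\[m_i=c_0+\dots+c_{i-1}-\delta_i.\]
Thus $m_0=0$, $m_{s+1}=n$, $m_i-m_{i-1}=(c_{i-1}+c_i)/2$, and
\begin{equation}\label{eq:shape}
\ep_j=\min\{\delta_i+(j-m_i),\ \delta_{i+1}+(m_{i+1}-j)\}\qquad(m_i\le j\le m_{i+1}).
\end{equation}

\begin{lem}\label{lem:criterion}
Let $P\in B\setminus\{q\}$. Suppose that for $0\le i\le s+1$ there is a function $\phi_i$, regular away from $q$, with pole order $m_i+\delta_i$ at $q$ and vanishing order at least $m_i$ at $P$. Then $\xi=[P-q]$ has multiplication profile $(\ep_j)$.
\end{lem}
\begin{proof}
Write $\dv\phi_i=m_iP+G_i-(m_i+\delta_i)q$. Then $m_i\xi=[\iota(G_i)-\delta_iq]$, so $\delta_i\in W(m_i\xi)$; in particular $n\xi=0$. Adding copies of $P$ or of $\iota(P)$ shows that both numbers on the right of \eqref{eq:shape} lie in $W(j\xi)$. Their sum is $2\delta_i+c_i=2\ga+1$, so Lemma~\ref{lem:W}(2) applies.
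\end{proof}

\subsection{A curve with a given profile}
Let $\sigma^2=x$, and form the product
\[M=\begin{pmatrix}1&\sigma^{c_1}\\ \sigma^{c_1}&0\end{pmatrix}\cdots\begin{pmatrix}1&\sigma^{c_s}\\ \sigma^{c_s}&0\end{pmatrix}=\begin{pmatrix}Q&\sigma R\\ \sigma R&T\end{pmatrix}.\]
It is symmetric because the $c_i$ form a palindrome, and $Q,R,T\in k[x]$ because the $c_i$ are odd. We have $Q(0)=1$ and $\det M=QT-xR^2=(-x)^c$, so $Q$ and $R$ are coprime. We look for $u,h\in k[x]$ such that
\begin{equation}\label{eq:linear}
Qu-Rh=x^\ga T,\qquad\deg u\le\ga,\quad\deg h\le\ga.
\end{equation}
Given a solution, put $f=h^2+4x^{\ga+1}u$ and $A=Qh+2x^{\ga+1}R$. Then
\begin{equation}\label{eq:pell}
A^2-Q^2f=4x^{2\ga+1}(xR^2-QT)=4(-x)^n.
\end{equation}
Call the solution {\it admissible} if $h(0)\ne0$ and $f$ is separable of degree $2\ga+1$.

\begin{prop}\label{prop:profile}
Given an admissible solution, let $P=(0,h(0))$ on $B:y^2=f(x)$. Then $[P-q]$ has multiplication profile $(\ep_j)$.
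\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:criterion} to the functions $\phi_0=1$, $\phi_1=(h-y)/2$ and
\begin{equation}\label{eq:recursion}
\phi_{i+1}=\phi_i+x^{m_i-m_{i-1}}\phi_{i-1}\qquad(1\le i\le s).
\end{equation}
By induction $\phi_i$ has pole order $c_0+\dots+c_{i-1}=m_i+\delta_i$, since the second summand in \eqref{eq:recursion} has the larger pole.

It remains to bound the vanishing orders at $P$, where $x$ is a uniformizer. In matrix form, the recursion gives
\begin{equation}\label{eq:matrix}
(\phi_{s+1},\ \sigma^{c_s}\phi_s)=(\phi_1,\ \sigma^{2\ga+1})\,M.
\end{equation}
Hence $2\phi_{s+1}=A-Qy$. As $A+Qy$ takes the value $2h(0)\ne0$ at $P$, equation \eqref{eq:pell} shows that $\phi_{s+1}$ vanishes to order $n=m_{s+1}$. Multiplying \eqref{eq:matrix} by the column vector with entries $-R$ and $Q/\sigma$ gives
\[Qx^{(c_s-1)/2}\phi_s=R\phi_{s+1}+x^\ga(-x)^c,\]
so $\phi_s$ vanishes to order $\ga+c-(c_s-1)/2=m_s$. Descending induction in \eqref{eq:recursion} now shows that each $\phi_i$ vanishes to order at least $m_i$.
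\end{proof}

\begin{lem}\label{lem:admissible}
If $n\le4\ga+2$, then an admissible solution exists.
\end{lem}
\begin{proof}
Put $\rho=\lfloor c/2\rfloor\le\ga$. The leading term of $M$ in $\sigma$ is $\sigma^c\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^s$, and $s\equiv c\pmod2$. So $Q,R,T$ have degree at most $\rho$. Moreover $\deg R=\rho$ if $c$ is odd, while $\deg Q=\deg T=\rho>\deg R$ if $c$ is even.

Consider the linear map $(u,h)\mapsto Qu-Rh$, from pairs of polynomials of degree at most $\ga$ to polynomials of degree at most $\ga+\rho$. Its kernel consists of the pairs $(\lambda R,\lambda Q)$ with $\lambda\in k[x]$ of degree at most $\ga-\rho$. By counting dimensions, the map is surjective. The solutions of \eqref{eq:linear} therefore form a family $(u_0+\lambda R,h_0+\lambda Q)$.

For general $\lambda$ we have $h(0)\ne0$, so that $f(0)\ne0$. We also have $\deg u=\ga$, so that $\deg f=2\ga+1$. For odd $c$ this holds because $\deg R=\rho$, and for even $c$ it is forced by \eqref{eq:linear}. Finally, the derivative of $f$ with respect to the constant term of $\lambda$ is $2A$. By \eqref{eq:pell}, this is nonzero wherever $f=0$ and $x\ne0$. So the hypersurface $\{f=0,\ x\ne0\}$ in $(x,\lambda)$-space is smooth. By generic smoothness its fiber over a general $\lambda$ is reduced, which means that $f$ is separable.
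\end{proof}

\begin{ex}\label{ex:twelve}
Let $\ga=2$, $n=12$ and $(\ep_4,\ep_5,\ep_6)=(2,2,1)$. Then $(c_1,\dots,c_5)=(1,1,3,1,1)$, and
\[Q=2x^3+3x^2+2x+1,\qquad R=x^3+2x^2+x+1,\qquad T=2x^3+x.\]
The pair $u=3x^2+x+2$, $h=4x^2+3x+2$ solves \eqref{eq:linear} and gives
\[f=12x^5+20x^4+32x^3+25x^2+12x+4.\]
Modulo $5$ we have $f'=x^2+2$, and the remainder of $f$ on division by $f'$ is $x-1$, which is prime to $f'$. So $f$ is separable and the solution is admissible.
\end{ex}

\subsection{From profiles to semigroups}
The list in \cite[Thm.~1.2]{CPZ} consists of
\begin{itemize}
\item all potential profiles of orders $2$, $2\ga+1$, $2\ga+2$, $2\ga+4$ and $2\ga+6$;
\item for $\ga\ge4$, those of order $2\ga+7$ and one of order $2\ga+9$; and
\item those of order $2\ga+8$ for which $(\ep_{\ga+2},\ep_{\ga+3},\ep_{\ga+4})$ equals $(\ga,\ga,\ga-1)$, $(\ga,\ga-1,\ga-2)$ or $(\ga-1,\ga-2,\ga-3)$.
\end{itemize}

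\begin{thm}\label{thm:torsion}
Let $(\ep_j)$ be a potential multiplication profile that has order $n\le4\ga+2$ or belongs to this list. Then it is the profile of a class $[P-q]$ on some hyperelliptic curve $B$ of genus $\ga$. Every balanced $(N,\ga)$-hyperelliptic semigroup $\sss$ of genus $g\ge(2N-1)\ga$ with $\ep$-vector $(\ep_1,\dots,\ep_{N-1})$ is realized by a simple degree-$N$ cover of $B$.
\end{thm}
\begin{proof}
If $n=2$, take $P\ne q$ fixed by $\iota$. If $\ga=1$, take a point of order $n$ on an elliptic curve. Otherwise apply Proposition~\ref{prop:profile}. An admissible solution is supplied by Lemma~\ref{lem:admissible} when $n\le4\ga+2$, and by Example~\ref{ex:twelve} for the only listed profile with $\ga\ge2$ and $n>4\ga+2$.

For the last assertion, \eqref{eq:balanced} gives $\sss=\bigcup_{j=0}^{N-1}(jr+N\cdot W_{\ep_j})$, and \eqref{eq:RH} gives $r>2\ga$. We conclude by Lemma~\ref{lem:W}(1) and Proposition~\ref{prop:cover}, applied to $\xi=[P-q]$.
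\end{proof}

\end{document}
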